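\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Uniformly Bounded Cusp Forms and Equidistribution at the Planck Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the space of cusp forms of weight $k$ on $SL(2,\Z)$ contains an orthonormal family of codimension $\lfloor\sqrt k\rfloor$ whose members are bounded by an absolute constant, and whose mass and zeros equidistribute at every scale above $k^{-1/2}$. This answers two questions of Han and Huang. The codimension and the rate of mass equidistribution are best possible up to constants. We also construct a full orthonormal basis with the same equidistribution properties and the smallest possible order of sup norm.
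\end{abstract}

\section{Introduction}

There are two standard ways of asking that a wave function be evenly spread over a surface. One may require its sup norm to be small, or its $L^2$ mass to be close to the uniform measure. In this paper we determine how far the two requirements can be met at once by an orthonormal family of holomorphic cusp forms.

Let $X=SL(2,\Z)\backslash\HH$, with measure $d\mu=y^{-2}dxdy$. We identify a cusp form $f$ of even weight $k$ with the function $F=y^{k/2}f$. The space $S_k$ of these functions has dimension $N_k=k/12+O(1)$, and we give it the inner product $\int_XF_1\overline{F_2}\,d\mu$. The natural length scale for its elements is the Planck scale $k^{-1/2}$.

For the basis of Hecke eigenforms, Holowinsky and Soundararajan \cite{HS} proved that $|F|^2d\mu$ tends to $\frac3\pi d\mu$. By a theorem of Rudnick \cite{Ru} the zeros then equidistribute as well, and smaller scales are studied in \cite{LMR}. However, eigenforms have sup norm $k^{1/4+o(1)}$ by work of Xia \cite{Xi}, and random forms are also unbounded \cite{HLWY}. In compact settings, Bourgain \cite{B1,B2} found uniformly bounded orthonormal bases of homogeneous polynomials on the spheres of $\C^2$ and $\C^3$. For sections of powers of a general positive line bundle, Shiffman \cite{Sh} found bounded orthonormal families of positive density, and Marzo and Ortega-Cerd\`a \cite{MO} reached density $1-\epsilon$ with a bound depending on $\epsilon$.

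The closest work to ours is that of Han and Huang \cite{HH}, who give two constructions in $S_k$. The first produces at least $0.992N_k$ uniformly bounded orthonormal forms. The second produces $\asymp k/\log k$ orthonormal forms of sup norm $\asymp\sqrt{\log k}$ whose mass equidistributes at the rate $k^{-1/2}\sqrt{\log k}$. For the latter forms they treat the mass in discs of radius $k^{-1/2+\epsilon}$, and the zeros in discs of radius $k^{-1/4+\epsilon}$. They leave open whether there is any sequence of cusp forms which is both bounded and equidistributed, and ask in their Problem 1.2 whether bounded orthonormal families may have density one. (A note in \cite{HH} announces, without proof, an affirmative answer to Problem 1.2.) We answer both questions with a single family. Let $\|h\|_\Lip$ be the sum of the sup norm and the hyperbolic Lipschitz constant of a function $h$ on $X$.

\begin{theorem}
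\label{bounded}
There is an absolute constant $C$ such that, for all large even $k$, the space $S_k$ contains $N_k-\lfloor\sqrt k\rfloor$ orthonormal forms $F$ which satisfy $\sup_X|F|\le C$ and, for all $h$,
\begin{equation}
\label{rate}
\left|\int_Xh|F|^2d\mu-\frac3\pi\int_Xh\,d\mu\right|\le Ck^{-1/2}\|h\|_\Lip .
\end{equation}
\end{theorem}

We shall see that the codimension cannot be $o(\sqrt k)$, and that no cusp form satisfies (\ref{rate}) with a better rate. In an appendix to \cite{HH}, Humphries shows that every orthonormal basis of $S_k$ has a member of sup norm $\gg k^{1/4}$. Our second result attains this bound, and confines the growth to the top of the cusp.

\begin{theorem}
\label{basis}
For all large even $k$, the space $S_k$ has an orthonormal basis whose members satisfy (\ref{rate}), are bounded by $C$ below height $\sqrt k$, and are bounded by $Ck^{1/4}$ everywhere.
\end{theorem}

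For both families, the mass and the zeros equidistribute in all discs of radius $r$ in a fixed compact set as soon as $r\sqrt k\to\infty$. The Hecke operators play no part in the construction, and we claim nothing new about their eigenforms.

\subsection{Structure of the Paper}

Section \ref{notation} fixes notation, section \ref{results} states the results in full, and section \ref{outline} explains the method. Sections \ref{cylinder} and \ref{localised} construct a localised orthonormal basis of $S_k$, from which the bounds on size and mass are deduced in section \ref{conclusion}. Zeros are treated in section \ref{zeros}, and optimality in section \ref{lower}. The appendix contains the estimates we need for the Bergman kernel.

\section{Definitions and Notation}
\label{notation}

Throughout, $k$ is a large even integer, $\kappa=k-1$, and $e(x)=e^{2\pi ix}$. Implied constants are absolute, except that they and the lower bound on $k$ may depend on fixed exponents and orders of differentiation.

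\subsection{The Modular Surface and its Reflection}

Let $\Gamma=PSL(2,\Z)$, let $\Gamma_\infty$ be its subgroup of translations, and let $\FF$ be the standard closed fundamental domain. The height of a point of $X$ is the imaginary part of a representative in $\FF$. We write $d$ for hyperbolic distance. For all $z\in\HH$ and $Y>0$ we have \cite[Lemma 2.10]{Iw}
\begin{equation}
\label{cosets}
\#\{\gamma\in\Gamma_\infty\backslash\Gamma:\ \im\gamma z\ge Y\}\ll1+1/Y.
\end{equation}

Let $\iota z=-\bar z$. The group $\Gamma^*=\langle\Gamma,\iota\rangle$ is generated by the reflections in the sides of the triangle $T=\{z\in\FF:x\ge0\}$. The bottom side $\CC=\{z\in T:|z|=1\}$ is a geodesic segment of length $\frac12\log3<1$ with one end at $i$. We define
\[
\rho(z,z')=\sqrt k\min_{\gamma\in\Gamma^*}d(\gamma z,z'),\qquad[z,z']=1+\rho(z,z').
\]
The map folding $\HH$ onto $T$ does not increase distances, so $\rho=\sqrt k\,d$ on $T$. We define $\rho_\infty\ge\rho$ in the same way using the group $\langle\Gamma_\infty,\iota\rangle$.

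Let $v$ be the $\Gamma$-invariant function equal to $k+\sqrt k\,y$ on $\FF$, and put $d\nu=v\,d\mu$. By inspection, a $\rho$-ball in $X$ of fixed radius has $\nu$-measure $\asymp1$, and one of radius $R\ge1$ has $\nu$-measure $O(R^2)$. We call a family of points $z_\alpha$ \emph{sparse} if each $\rho$-ball of radius 1 contains $O(1)$ of them. A ball of radius $R\ge 1$ then contains $O(R^2)$ of them, so that
\begin{equation}
\label{summable}
\int_X[z,z']^{-3}d\nu(z')\ll1,\qquad\sum_\alpha[z,z_\alpha]^{-3}\ll1.
\end{equation}
By the triangle inequality, it follows that for $B\ge3$
\begin{equation}
\label{convolve}
\int_X[z,z'']^{-B}[z'',z']^{-B}d\nu(z'')+\sum_\alpha[z,z_\alpha]^{-B}[z_\alpha,z']^{-B}\ll[z,z']^{-B}.
\end{equation}

\subsection{Cusp Forms}

Let $V\subset S_k$ be the real subspace of forms with real Fourier coefficients. Equivalently, these satisfy $F(\iota z)=\overline{F(z)}$, and so $|F|$ is $\Gamma^*$-invariant for $F\in V$. The inner product is real on $V$, and $S_k=V\otimes\C$.

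On the cylinder $Z=\Gamma_\infty\backslash\HH$ we have the orthonormal functions
\begin{equation}
\label{en}
e_n(z)=\frac{(4\pi n)^{\kappa/2}}{\Gamma(\kappa)^{1/2}}y^{k/2}e(nz)=c_kk^{1/4}y^{1/2}\,G\Big(\log\frac{4\pi ny}\kappa\Big)e(nx),\qquad n\ge1,
\end{equation}
where $G(u)=\exp(-\frac\kappa2(e^u-1-u))$ and $c_k\asymp1$ by Stirling's formula. For $\gamma\in\Gamma$ with bottom row $(c,d)$, put $j(\gamma,z)=cz+d$ and $(\psi|\gamma)(z)=(|j(\gamma,z)|/j(\gamma,z))^k\psi(\gamma z)$. If $\psi$ is a finite real combination of the $e_n$, the Poincar\'e series $P\psi=\sum_{\Gamma_\infty\backslash\Gamma}\psi|\gamma$ lies in $V$, and
\begin{equation}
\label{unfold}
\langle F,P\psi\rangle=\int_ZF\bar\psi\,d\mu\qquad(F\in S_k).
\end{equation}

Let $\Pi(z,z')$ be the kernel of the orthogonal projection onto $S_k$, and let $p(y)=\sum_n|e_n(z)|^2$. The following facts are proven in the appendix.

\begin{lemma}
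\label{bergman}
(a) For any fixed $B$, we have $|\Pi(z,z')|\ll v(z)^{1/2}v(z')^{1/2}[z,z']^{-B}$.

(b) We have $p(y)\ll v(z)$ on $\FF$, and $\int_\FF|\Pi(z,z)-p(y)|\,d\mu\ll1$.

(c) The integral of $(p(y)-\kappa/4\pi)y^{-2}dy$ over any subinterval of $[1/2,\infty)$ is $O(1)$.
\end{lemma}

\section{Statement of Results}
\label{results}

For a Borel set $E\subset X$, let $M_k(E)$ be the least positive integer $M$ such that the boundary of $E$ is covered by $M$ closed balls of radius $k^{-1/2}$, or $\infty$ if there is none. Theorems \ref{bounded} and \ref{basis} will follow from the cases $m=\lfloor\sqrt k\rfloor$ and $m=0$ of our main result.

\begin{theorem}
\label{main}
For each integer $0\le m\le\sqrt k$ there are $N_k-m$ orthonormal forms $F\in V$ with the following properties.

(a) For all $z\in\FF$,
\[
|F(z)|^2\ll\min\Big(1+\frac y{\sqrt k},\ \frac{\sqrt k}{m+1}\Big).
\]

(b) For every Borel set $E\subset X$,
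\[
\int_E|F|^2d\mu=\frac3\pi\mu(E)+O\Big(\frac{M_k(E)+m}k\Big).
\]
If $E$ lies below height $\sqrt k/40$, the term $m$ may be replaced by $m\mu(E)$.
\end{theorem}

For an embedded disc of radius $k^{-1/2}\le r\le1$ below this height, the relative error in (b) is $O(1/(r\sqrt k))$. The zeros obey the same estimate.

\begin{theorem}
\label{zerothm}
There is an absolute $c>0$ with the following property. Let $F$ be any of the forms in theorem \ref{main}, and let $\DD\subset\HH$ be a disc of radius $2k^{-1/2}\le r\le1$ whose centre lies in $\FF$ below height $c\sqrt k$. Then the number of zeros of $F$ in $\DD$, counted with multiplicity, is $\frac k{4\pi}\mu(\DD)+O(r\sqrt k)$.
\end{theorem}

Our last result shows that the sup norm in theorem \ref{main} has the least possible order for every $m$, and that the rate in (\ref{rate}) is optimal. The case $m=0$ of part (a) is the theorem of Humphries mentioned above.

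\begin{theorem}
\label{optimal}
(a) Every orthonormal family of $N_k-m\ge1$ forms in $S_k$ has a member with $\sup|F|^2\gg\sqrt k/(m+1)$.

(b) For every $F\in S_k$ there is an $h$ with $\|h\|_\Lip\le1$ for which the left side of (\ref{rate}) is $\gg k^{-1/2}$.
\end{theorem}

\section{Outline of the Proof}
\label{outline}

The constructions of \cite{Sh,HH} begin with forms peaked at well separated points. These are orthonormalised using the inverse square root of their Gram matrix, and then mixed by a discrete Fourier transform. We follow the same plan with different starting functions. The difficulty with peak forms is that the points must be kept below the critical density, so that a positive proportion of $S_k$ is lost. In time-frequency analysis the corresponding obstruction is the Balian--Low theorem.

The classical way around that theorem is Wilson's idea of using functions with two peaks which are mirror images of each other. See \cite{DJJ}, and \cite{GW} for its use in the Fock space. This suits the modular surface, where $\iota$ supplies the mirror. We shall prove the following.

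\begin{prop}
\label{wilson}
There are an orthonormal basis $\{W_\alpha\}$ of $V$ and a sparse family of centres $z_\alpha\in T$ such that
\begin{equation}
\label{decay}
|W_\alpha(z)|\ll v(z)^{1/2}[z,z_\alpha]^{-6}.
\end{equation}
There are $\lfloor\sqrt k\rfloor$ \emph{high} indices, with centres $\frac14+i\kappa/(4\pi n)$ for $1\le n\le\sqrt k$. The remaining \emph{low} indices have centres in
\[
T_0=\Big\{z\in T:\ y\le\frac{\kappa}{4\pi(\lfloor\sqrt k\rfloor+1)}\Big\},
\]
and every point of $T_0$ is within $\rho$-distance $O(1)$ of a low centre.
\end{prop}

We first build such a basis on the cylinder, by taking the Fourier coefficients to run over a local cosine basis in the sense of Coifman and Meyer \cite{CM} and Malvar \cite{Ma}. The members centred inside $T$ and away from $\CC$ have almost orthonormal Poincar\'e series. The forms orthogonal to all of these live near the curve $\CC$. As this is one dimensional, we may localise them by diagonalising a position operator, which is Kivelson's construction of Wannier functions \cite{Ki,NN}.

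We then mix the $W_\alpha$ by a real orthogonal matrix with entries $O(k^{-1/2})$. Boundedness follows from (\ref{decay}). Each cross term $W_\alpha\overline{W_\beta}$ in the mass is localised and has integral zero, so it is only detected near the boundary of a set. Finally, the reality of the coefficients forces the mass to be shared equally between the two halves of $\FF$.

\section{A Localised Basis on the Cylinder}
\label{cylinder}

Define half integers $a_l$ and block lengths $L_l$ by
\[
a_0=\tfrac12,\qquad L_l=\lceil a_l/\sqrt k\,\rceil,\qquad a_{l+1}=a_l+L_l.
\]
Then $L_{l-1}\le L_l\le2L_{l-1}$. Put $\eta_0=1/2$ and $\eta_l=L_{l-1}/2$ for $l\ge1$, so that $\eta_l+\eta_{l+1}\le L_l$. Fix a smooth $\theta\ge0$ on $\R$ which vanishes on $(-\infty,-1]$ and satisfies $\theta(t)^2+\theta(-t)^2=1$, and let
\[
g_l(t)=\theta\Big(\frac{t-a_l}{\eta_l}\Big)\theta\Big(\frac{a_{l+1}-t}{\eta_{l+1}}\Big).
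\]
For each pair $\lambda=(l,j)$ with $0\le j<L_l$, define
\[
x_\lambda=\frac{2j+1}{4L_l},\qquad b_\lambda(n)=\sqrt{2/L_l}\;g_l(n)\cos\big(2\pi x_\lambda(n-a_l)\big).
\]

The $b_\lambda$ form an orthonormal basis of $\ell^2(\N)$, for the following reason. If $g_l$ is replaced by the indicator function of $(a_l,a_{l+1})$, we obtain the orthonormal discrete cosine basis of type IV on each block. The cosine is even about $a_l$ and odd about $a_{l+1}$. Hence the $b_\lambda$ are the images of this basis under the orthogonal map which acts on the standard basis vectors $\delta_{a_l\pm t}$, for half integers $0<t<\eta_l$, by
\[
\delta_{a_l\pm t}\mapsto\theta(t/\eta_l)\,\delta_{a_l\pm t}\pm\theta(-t/\eta_l)\,\delta_{a_l\mp t},
\]
and fixes the others.

Let $n_l=a_l+1/2$ be the first integer in the $l$th block. Note that $b_\lambda=\delta_{n_l}$ when $L_l=1$, and in particular when $n_l\le\sqrt k$. We set
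\[
\psi_\lambda=\sum_nb_\lambda(n)e_n,\qquad y_\lambda=\frac\kappa{4\pi n_l},\qquad z_\lambda=x_\lambda+iy_\lambda.
\]
The $\psi_\lambda$ are orthonormal in $L^2(Z)$. The points $z_\lambda$ are arranged in horizontal rows in the strip $0<x<1/2$. Consecutive rows are at distance $\log(1+L_l/n_l)\gg k^{-1/2}$, and neighbours in a row are at distance $\asymp(L_ly_\lambda)^{-1}\asymp k^{-1/2}$. Thus those $z_\lambda$ which lie in $T$ are sparse. The rows with $n_l>\sqrt k$ form an $O(k^{-1/2})$-net in the part of the strip at or below the highest of them.

Writing $u=\log(y/y_\lambda)$ and $\|x\|$ for the distance from $x$ to $\Z$, define
\[
D_\lambda(z)=e^{|u|}\,(1+\sqrt k|u|)\,\big(1+L_l\min_\pm\|x\pm x_\lambda\|\big).
\]
Since $L_l\asymp1+\sqrt k/y_\lambda$, we have
\begin{gather}
\label{D1}
D_\lambda(z)\gg1+\rho_\infty(z,z_\lambda),\qquad D_\lambda(z)\ge\max(y/y_\lambda,\,y_\lambda/y),\\
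\label{D2}
\sum_\lambda D_\lambda(z)^{-2}\ll1,\qquad\int_ZD_\lambda(z)^{-2}(k+\sqrt k\,y)\,d\mu\ll1.
\end{gather}
For the first of these, move vertically to height $y_\lambda$ and then horizontally. For the third, sum along each row and then over the rows. For the last, use $(k+\sqrt k\,y)\,d\mu\ll e^{|u|}\sqrt k\,L_l\,dx\,du$.

\begin{lemma}
\label{psibound}
For any fixed $B$ and all $z\in\HH$, we have $|\psi_\lambda(z)|\ll(k+\sqrt k\,y)^{1/2}D_\lambda(z)^{-B}$.
\end{lemma}

\begin{proof}
Put $\Omega(u)=e^{|u|}(1+\sqrt k|u|)$. The first derivative of $\log G$ is $O(\sqrt k\,\Omega)$ and the higher ones are $O(ke^u)$, so that $G^{(r)}\ll k^{r/2}\Omega^rG$. As $e^u-1-u\ge\frac13\min(u^2,|u|)$, it follows that
\[
G^{(r)}(u)\ll k^{r/2}\Omega(u)^{-B-1}
\]
for each fixed $r\ge0$. By (\ref{en}),
\[
|\psi_\lambda(z)|\ll\Big(\frac{\sqrt k\,y}{L_l}\Big)^{1/2}\sum_\pm\Big|\sum_n\omega(n)e(n(x\pm x_\lambda))\Big|,\qquad\omega(t)=g_l(t)G\big(u+\log(t/n_l)\big).
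\]
If $L_l\ge2$, then $L_l\asymp n_l/\sqrt k$ and $\omega$ is supported in $|t-n_l|\le2L_l$, where $\log(t/n_l)\ll k^{-1/2}$. Therefore $\omega^{(r)}\ll L_l^{-r}\Omega(u)^{-B-1}$. By Poisson summation the inner sum is
\[
\ll L_l\,\Omega(u)^{-B-1}(1+L_l\|x\pm x_\lambda\|)^{-B}.
\]
If $L_l=1$ the sum has a single term and the same bound holds. It remains to note that $\sqrt k\,yL_l\ll(k+\sqrt k\,y)e^{|u|}$.
\end{proof}

\section{A Localised Basis of Cusp Forms}
\label{localised}

In this section we prove proposition \ref{wilson}. Let $\phi_\lambda=P\psi_\lambda\in V$. Let $A\ge1$ be a constant to be chosen, and let $\Lambda$ be the finite set of $\lambda$ for which $z_\lambda\in T$ and $\rho(z_\lambda,\CC)\ge A$. Until $A$ is fixed, implied constants do not depend on it.

We shall use the region $\mathcal R=\bigcup_{n\in\Z}(\FF+n)$, whose boundary is the orbit of $\CC$ under $\langle\Gamma_\infty,\iota\rangle$. If $z\in\mathcal R$ and $z'$ is not in the interior of $\mathcal R$, then any path between them meets this boundary, and so
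\begin{equation}
\label{crossing}
\rho_\infty(z,z')\ge\rho(z,\CC).
\end{equation}

\subsection{Forms Centred Away from the Arc}

Let $\lambda\in\Lambda$ and $z\in\FF$. Lemma \ref{psibound} gives
\begin{equation}
\label{identityterm}
|\psi_\lambda(z)|\ll v(z)^{1/2}[z,z_\lambda]^{-20}.
\end{equation}
If $\gamma\notin\Gamma_\infty$, then $\gamma z$ is not in the interior of $\mathcal R$, and in particular $\im\gamma z\le1$. By (\ref{D1}) and (\ref{crossing}), $D_\lambda(\gamma z)$ is bounded below by a constant multiple of each of $[z,z_\lambda]$, $A$ and $1/\im\gamma z$. Lemma \ref{psibound} with $B=23$ and (\ref{cosets}) now give
\begin{equation}
\label{otherterms}
\sum_{\gamma\ne1}|\psi_\lambda(\gamma z)|\ll\frac{\sqrt k}A[z,z_\lambda]^{-20}\sum_{\gamma\ne1}(\im\gamma z)^2\ll A^{-1}v(z)^{1/2}[z,z_\lambda]^{-20},
\end{equation}
where the sums are over the nontrivial cosets in $\Gamma_\infty\backslash\Gamma$.

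For $\lambda,\lambda'\in\Lambda$, expand both Poincar\'e series in $\int_\FF\phi_\lambda\overline{\phi_{\lambda'}}\,d\mu$. The terms with $\gamma=\gamma'$ unfold to $\int_Z\psi_\lambda\overline{\psi_{\lambda'}}\,d\mu=\delta_{\lambda\lambda'}$. In every other term, one of the two cosets is nontrivial. By (\ref{identityterm}), (\ref{otherterms}) and (\ref{convolve}), the Gram matrix of the $\phi_\lambda$ is therefore $1+\Theta$, where $\Theta$ is real and symmetric and
\[
|\Theta_{\lambda\lambda'}|\ll A^{-1}[z_\lambda,z_{\lambda'}]^{-20}.
\]
Applying (\ref{convolve}) repeatedly, we find an absolute $C_0\ge1$ such that $|(\Theta^r)_{\lambda\lambda'}|\le(C_0/A)^r[z_\lambda,z_{\lambda'}]^{-20}$ for all $r\ge0$. We now fix $A=2C_0$. The binomial series for $(1+\Theta)^{-1/2}$ then converges to a real matrix with entries $O([z_\lambda,z_{\lambda'}]^{-20})$. Hence the forms
\[
W_\lambda=\sum_{\lambda'\in\Lambda}\big((1+\Theta)^{-1/2}\big)_{\lambda\lambda'}\,\phi_{\lambda'}\qquad(\lambda\in\Lambda)
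\]
are orthonormal, lie in $V$, and satisfy
\begin{equation}
\label{interior}
|W_\lambda(z)|\ll v(z)^{1/2}[z,z_\lambda]^{-20}.
\end{equation}

\subsection{Forms Centred on the Arc}

Let $U$ be the orthogonal complement in $V$ of the $\phi_\lambda$ with $\lambda\in\Lambda$.

\begin{lemma}
\label{neararc}
If $F\in U$ has norm 1, then $|F(z)|\ll v(z)^{1/2}(1+\rho(z,\CC))^{-6}$.
\end{lemma}

\begin{proof}
We may assume that $z\in T$. If $F=\sum_n\widehat F(n)e_n$ is the Fourier expansion, then $\langle F,\phi_\lambda\rangle=\sum_nb_\lambda(n)\widehat F(n)$ by (\ref{unfold}). As the $b_\lambda$ are an orthonormal basis,
\begin{equation}
\label{expand}
F(z)=\sum_\lambda\langle F,\phi_\lambda\rangle\psi_\lambda(z)=\sum_{\lambda\notin\Lambda}\langle F,\phi_\lambda\rangle\psi_\lambda(z).
\end{equation}
The rearrangement is justified because $b_\lambda$ is supported on $n\asymp n_l$, while $\widehat F(n)$ grows polynomially and $e_n(z)$ decays exponentially in $n$.

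Let $\lambda\notin\Lambda$. Then $z_\lambda$ either lies outside $\mathcal R$, or lies in $T$ within $\rho$-distance $A$ of $\CC$. In both cases $y_\lambda\le2$, and $\rho_\infty(z,z_\lambda)\ge\rho(z,\CC)-A$ by (\ref{crossing}) or the triangle inequality. Thus $D_\lambda(z)\gg1+\rho(z,\CC)$.

The image in $X$ of any $z'=x'+iy'\in\HH$ has height at most $\max(y',1/y')$. By lemma \ref{bergman}(a),
\[
|F(z')|^2\le\Pi(z',z')\ll(k+\sqrt k\,y')(1+1/y')\ll(k+\sqrt k\,y')D_\lambda(z')/y_\lambda.
\]
Inserting this and lemma \ref{psibound} into (\ref{unfold}), and using (\ref{D2}), we obtain $\langle F,\phi_\lambda\rangle\ll y_\lambda^{-1/2}\ll D_\lambda(z)$. Equation (\ref{expand}) and lemma \ref{psibound} now give $|F(z)|\ll v(z)^{1/2}\sum_{\lambda\notin\Lambda}D_\lambda(z)^{-8}$, and the lemma follows from (\ref{D2}).
\end{proof}

Let $Q$ be the orthogonal projection onto $U\otimes\C$, acting on square integrable functions of weight $k$. Its kernel is $\Pi(z,z')-\sum_{\lambda\in\Lambda}W_\lambda(z)\overline{W_\lambda(z')}$. By lemma \ref{bergman}(a), (\ref{interior}) and (\ref{convolve}),
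\begin{equation}
\label{Q}
|Q(z,z')|\ll v(z)^{1/2}v(z')^{1/2}[z,z']^{-20}.
\end{equation}
Let $t(z)=\min(\rho(z,i),\sqrt k)$. This function is bounded, $\Gamma^*$-invariant and 1-Lipschitz for $\rho$, and it maps $(\CC,\rho)$ isometrically onto an interval. The bilinear form $\langle tF_1,F_2\rangle$ on $U$ is real and symmetric, and we choose an orthonormal basis of $U$ which diagonalises it.

\begin{lemma}
\label{kivelson}
Each member $W$ of this basis satisfies (\ref{decay}) for some centre on $\CC$.
\end{lemma}

\begin{proof}
Let $\tau$ be the eigenvalue of $W$, and put $s=t-\tau$ and $\sigma=1+|s|$. Then $QW=W$ and $Q(sW)=0$. For $1\le r\le6$ it follows that
\[
\|s^rW\|^2=\big\langle sW,\ s^{2r-1}QW-Q(s^{2r-1}W)\big\rangle.
\]
Because $s$ is 1-Lipschitz,
\[
|s(z)|\,|s(z)^{2r-1}-s(z')^{2r-1}|\ll[z,z']^{2r-1}\sigma(z)^r\sigma(z')^{r-1}.
\]
The kernel $[z,z']^{-3}$ defines a bounded operator on $L^2(\nu)$ by (\ref{summable}) and Schur's test. We therefore deduce from (\ref{Q}) that
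\[
\|\sigma^rW\|^2\ll1+\|\sigma^rW\|\,\|\sigma^{r-1}W\|.
\]
All these norms are finite, so induction gives $\|\sigma^6W\|\ll1$. Applying Cauchy--Schwarz to $W=QW$, with (\ref{Q}) and the inequality $\sigma(z)\le[z,z']\sigma(z')$, we obtain
\begin{equation}
\label{along}
|W(z)|\ll v(z)^{1/2}\sigma(z)^{-6}.
\end{equation}

Let $z_W$ be the point of $\CC$ at which $t$ is closest to $\tau$. Given $z$, let $z'$ be a point of $\CC$ with $\rho(z,z')=\rho(z,\CC)$. Then
\[
\rho(z',z_W)=|t(z')-t(z_W)|\le|t(z')-\tau|\le|s(z)|+\rho(z,\CC).
\]
Hence $[z,z_W]\le\sigma(z)+2\rho(z,\CC)$, and the result follows from (\ref{along}) and lemma \ref{neararc}.
\end{proof}

\begin{proof}[Proof of proposition \ref{wilson}]
Let $\{W_\alpha\}$ consist of the $W_\lambda$ for $\lambda\in\Lambda$ and the basis of $U$ just chosen. We have proven (\ref{decay}). It implies that each $W_\alpha$ has half of its mass within bounded $\rho$-distance of $z_\alpha$. As $\sum_\alpha|W_\alpha(z)|^2=\Pi(z,z)\ll v(z)$, the centres are sparse.

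The high indices are the $\lambda$ with $n_l\le\sqrt k$, and all other centres lie in $T_0$. By the net property in section \ref{cylinder}, there is a constant $R$ such that each $z\in T_0$ is within hyperbolic distance $R/\sqrt k$ of some $z_\lambda$ with $n_l>\sqrt k$. If $\rho(z,\CC)\ge A+R$, this $\lambda$ belongs to $\Lambda$. Any other point of $T_0$ may be brought to such a position by moving it upwards a distance $O(k^{-1/2})$.
\end{proof}

\section{Conclusion of Proof}
\label{conclusion}

\subsection{Mixing the Basis}

Discard the $m$ indices with the highest centres, and let $J$ be the set of the $N=N_k-m$ which remain. We first arrange $J$ in pairs of neighbours.

Join two low indices if their centres are within $\rho$-distance $R_0$. As $T_0$ is connected, proposition \ref{wilson} shows that this graph is connected for a suitable constant $R_0$. The vertices of a finite connected graph may be paired, with at most one left over, so that partners are at graph distance at most 2. Indeed, take a deepest leaf of a rooted spanning tree, pair it with a sibling if it has one and with its parent otherwise, delete the pair, and repeat. We pair the low indices in this way, and pair the high indices of $J$ consecutively in order of height.

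Join the centres of each pair by a geodesic segment in $T$. The low segments have bounded $\rho$-length, the high ones are disjoint and lie on one vertical line, and the centres are sparse. Therefore
\begin{equation}
\label{segments}
\text{each $\rho$-ball of radius 1 meets $O(1)$ of the segments.}
\end{equation}
After dissolving at most one pair, we may identify $J$ with $\Z/N\Z$ so that each pair has the form $\{\alpha,-\alpha\}$. Only $O(1)$ indices are unpaired. The discrete Hartley matrix
\[
H_{j\alpha}=N^{-1/2}\big(\cos(2\pi j\alpha/N)+\sin(2\pi j\alpha/N)\big)
\]
is real and orthogonal, and satisfies
\begin{equation}
\label{hartley}
H_{j,\alpha}^2+H_{j,-\alpha}^2=2/N.
\end{equation}
The orthonormal family of theorem \ref{main} is
\[
F_j=\sum_{\alpha\in J}H_{j\alpha}W_\alpha,\qquad j\in\Z/N\Z.
\]
We fix $j$, and write $F=F_j$ and $H_\alpha=H_{j\alpha}$.

\begin{proof}[Proof of theorem \ref{main}(a)]
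By (\ref{decay}) and (\ref{summable}),
\begin{equation}
\label{size}
|F(z)|\ll(v(z)/k)^{1/2}\sum_{\alpha\in J}[z,z_\alpha]^{-6}\ll(v(z)/k)^{1/2},
\end{equation}
which is the first bound. The centres indexed by $J$ have height at most $Y=\kappa/(4\pi(m+1))$. For $y\le3Y$ the second bound follows from the first. For $3Y\le y\le k$ we have $\rho(z,z_\alpha)\ge\sqrt k$ for all $\alpha\in J$, so the sum in (\ref{size}) is $O(k^{-3/2})$ and $F(z)\ll1$. Finally, $\max_x|F(x+iy)|$ decreases for $y\ge k$, by the maximum principle applied to $f(z)e(-z)$ and the monotonicity of $y^{k/2}e^{-2\pi y}$.
\end{proof}

\subsection{The Distribution of Mass}

\begin{proof}[Proof of theorem \ref{main}(b)]
We may assume that $M=M_k(E)$ is finite. Put $h(z)=\frac12(1_E(z)+1_E(\iota z))$. Integrating an $\iota$-invariant function over $E$ is the same as integrating it against $h$, and this applies to $|F|^2$ and each $|W_\alpha|^2$. The function $h$ is $\Gamma^*$-invariant, and is locally constant outside a union $\Sigma$ of $M$ closed $\rho$-balls of radius 1.

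Define
\[
\epsilon_\alpha=\int_X|h(z)-h(z_\alpha)|\,[z,z_\alpha]^{-6}d\nu(z).
\]
The integrand vanishes when $\rho(z,z_\alpha)<\rho(z_\alpha,\Sigma)$. Thus $\epsilon_\alpha\ll(1+\rho(z_\alpha,\Sigma))^{-3}$, and $\sum_\alpha\epsilon_\alpha\ll M$ by (\ref{summable}). As $\langle W_\alpha,F\rangle=H_\alpha$, the bounds (\ref{decay}) and (\ref{size}) give
\[
\langle hW_\alpha,F\rangle=h(z_\alpha)H_\alpha+O(k^{-1/2}\epsilon_\alpha),\qquad\langle hW_\alpha,W_\alpha\rangle=h(z_\alpha)+O(\epsilon_\alpha).
\]
Multiplying the first equation by $H_\alpha$ and summing, we obtain
\[
\int_E|F|^2d\mu=\sum_{\alpha\in J}H_\alpha^2h(z_\alpha)+O(M/k).
\]
If $h$ takes different values at the two centres of a pair, the segment joining them meets $\Sigma$. By (\ref{segments}) this happens for $O(M)$ pairs. By (\ref{hartley}) we may therefore replace every $H_\alpha^2$ by $1/N$ at a total cost of $O(M/k)$, and so
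\begin{equation}
\label{average}
\int_E|F|^2d\mu=\frac1N\int_E\Big(\Pi(z,z)-\sum_{\alpha\notin J}|W_\alpha(z)|^2\Big)d\mu+O(M/k).
\end{equation}

We claim that $\int_E\Pi(z,z)\,d\mu=\frac\kappa{4\pi}\mu(E)+O(M)$. By lemma \ref{bergman}(b), it suffices to bound $\int_Th\cdot(p-\kappa/4\pi)\,d\mu$. The contribution of $\Sigma$ is $\ll\nu(\Sigma)\ll M$. Each vertical line meets $T\setminus\Sigma$ in at most $M+1$ intervals, on each of which $h$ is constant. Lemma \ref{bergman}(c) shows that these contribute $O(M)$, which proves the claim.

We have $\kappa/(4\pi N)=3/\pi+O((m+1)/k)$, and the discarded forms contribute at most $m$ to the integral in (\ref{average}). This gives the first assertion. The discarded centres have height at least $\sqrt k/13$, so they are at $\rho$-distance at least $\sqrt k$ from any point below height $\sqrt k/40$. At such points $|W_\alpha|\ll1$ for $\alpha\notin J$ by (\ref{decay}), which gives the second assertion.
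\end{proof}

\begin{proof}[Proof of theorems \ref{bounded} and \ref{basis}]
Take $m=\lfloor\sqrt k\rfloor$ and $m=0$ respectively. The sup norm bounds follow from theorem \ref{main}(a). To prove (\ref{rate}), we may assume that $h$ is real with $\|h\|_\Lip\le1$. Let $d\xi=(|F|^2-3/\pi)\,d\mu$, and let $X'$ be the part of $X$ of height at most $\sqrt k$. Its complement has area $k^{-1/2}$, and $M_k(X')\ll1$. By theorem \ref{main}(b) the complement has mass $O(k^{-1/2})$, and hence
\[
\int_Xh\,d\xi=\int_{-1}^1\xi(E_t)\,dt+O(k^{-1/2}),\qquad E_t=\{z\in X':h(z)>t\}.
\]
Cover $X'$ by $O(k)$ balls of radius $k^{-1/2}$. Each of them meets the level set $\{h=t\}$ only for $t$ in an interval of length at most $2k^{-1/2}$. The number of balls needed to cover the boundary of $E_t$ is therefore $O(\sqrt k)$ on average over $t$, and (\ref{rate}) follows from theorem \ref{main}(b).
\end{proof}

\section{Equidistribution of Zeros}
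\label{zeros}

We prove theorem \ref{zerothm} by the potential theoretic method of \cite{SZ,Ru,LMR}. No logarithms are lost, because we have constant upper and lower bounds for $F$ at the Planck scale. With $\Delta=y^2(\partial_x^2+\partial_y^2)$, the Poincar\'e--Lelong formula reads
\begin{equation}
\label{lelong}
\sum_{F(z)=0}h(z)=\frac k{4\pi}\int_\HH h\,d\mu+\frac1{2\pi}\int_\HH\log|F|\,\Delta h\,d\mu\qquad(h\in C_c^\infty(\HH)).
\end{equation}

Points within distance 3 of the centre of $\DD$ have height at most $e^3c\sqrt k$ in $X$, so $|F|\ll1$ there. We claim that for every $z$ within distance 2 of the centre,
\begin{equation}
\label{logbound}
\int_{d(z,z')\le k^{-1/2}}\big|\log|F(z')|\big|\,d\mu(z')\ll1/k.
\end{equation}
Let $R$ be a large constant, and let $E$ be the image in $X$ of the disc of radius $R/\sqrt k$ about $z$. If $c$ is small in terms of $R$, then $E$ lies below height $\sqrt k/40$, and by (\ref{count}) below the disc maps onto $E$ with multiplicity bounded independently of $R$. Thus $\mu(E)\gg R^2/k$ and $M_k(E)\ll R$. By theorem \ref{main}(b), we may fix $R$, and then $c$, so that $\int_E|F|^2d\mu\ge\mu(E)/2$. It follows that $|F(z_0)|\ge1/2$ for some $z_0$ within distance $R/\sqrt k$ of $z$.

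In the unit disc model centred at $z_0$, we have $|F|=|g(w)|(1-|w|^2)^{k/2}$ with $g$ holomorphic. The second factor is $\asymp1$ on the disc of hyperbolic radius $(R+1)/\sqrt k$ about $z_0$. As $\log|g|$ is subharmonic, the mean of $\log|F|$ over this disc is at least $-O(1)$. Since $\log|F|$ is also bounded above there, this proves (\ref{logbound}).

Now choose smooth radial functions $0\le h^-\le1_\DD\le h^+\le1$ which agree with $1_\DD$ outside the $k^{-1/2}$-neighbourhood of $\partial\DD$, and satisfy $\Delta h^\pm\ll k$. This neighbourhood has area $O(rk^{-1/2})$ and is covered by $O(r\sqrt k)$ discs of radius $k^{-1/2}$. By (\ref{logbound}), the right side of (\ref{lelong}) is $\frac k{4\pi}\mu(\DD)+O(r\sqrt k)$ for both $h^+$ and $h^-$. This proves theorem \ref{zerothm}.

\section{Proof of Theorem \ref{optimal}}
\label{lower}

For part (a), let $F_j$ be the given family and $K$ the largest of their sup norms, so that $K^2\ge3/\pi$. The function $\Pi(z,z)-\sum_j|F_j(z)|^2$ is nonnegative and has integral $m$. For $n\le\sqrt k$, the bands
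\[
E_n=\{z\in\FF:\ |\log(4\pi ny/\kappa)|\le\tfrac14k^{-1/2}\}
\]
are disjoint and have area $O(nk^{-3/2})$. By (\ref{en}), we have $\int_{E_n}p\,d\mu\ge\int_{E_n}|e_n|^2d\mu\gg1$. Integrating over the bands with $n\le n_1$ and applying lemma \ref{bergman}(b), we obtain
\[
m\ge c_1n_1-C_1K^2n_1^2k^{-1/2}-C_1\qquad(0\le n_1\le\sqrt k)
\]
for absolute constants $c_1,C_1>0$. Taking $n_1=\lfloor c_2\sqrt k/K^2\rfloor$ with $c_2$ small gives $m+1\gg n_1+1\gg\sqrt k/K^2$, as required.

For part (b), we claim that there is a $c_3>0$ with the following property. For all large $k$, every $F\in S_k$ and every disc $\DD\subset\HH$ of radius $k^{-1/2}$, some real $\sqrt k$-Lipschitz function $h_\DD$ supported in $\DD$ satisfies
\[
k\int h_\DD\,(|F|^2-3/\pi)\,d\mu\ge c_3.
\]
Suppose not. Use the coordinate $\zeta=2\sqrt k\,w$ in the unit disc model centred on $\DD$, so that $|F|^2=|g_k(\zeta)|^2(1-|\zeta|^2/4k)^k$ with $g_k$ holomorphic. We obtain a sequence with $k\to\infty$ along which these functions tend to $3/\pi$ as distributions on $|\zeta|<1$. The $g_k$ are then locally bounded in $L^2$, and so form a normal family. A limit $g$ satisfies $|g|^2=\frac3\pi e^{|\zeta|^2/4}$. This is impossible, as $\log|g|$ would be harmonic.

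Now choose $\gg k$ disjoint embedded discs $\DD$ of this radius in $X$, and let $h=\frac12k^{-1/2}\sum_\DD h_\DD$. Then $\|h\|_\Lip\le1$, and the left side of (\ref{rate}) is $\gg k^{-1/2}$.

\section{Appendix}

Here we prove lemma \ref{bergman}. We start from the classical formula (see for instance \cite[Section 2.2]{HH})
\begin{equation}
\label{kernel}
\Pi(z,z')=\frac\kappa{4\pi}\sum_{\gamma\in\Gamma}\Big(\frac{2i\sqrt{yy'}}{j(\gamma,z)(\gamma z-\bar z')}\Big)^k.
\end{equation}
The term indexed by $\gamma$ has modulus $(1+\delta_\gamma)^{-k/2}$, where $\delta_\gamma=\sinh^2(d(\gamma z,z')/2)$.

Let $z'\in\FF$. If $\delta_\gamma\le\delta$, then $\im\gamma z\ge y'/(4+4\delta)$ and $|\operatorname{Re}\gamma z-x'|\le2y'\sqrt{\delta(1+\delta)}$. By (\ref{cosets}),
\begin{equation}
\label{count}
\#\{\gamma\in\Gamma:\ \delta_\gamma\le\delta\}\ll(1+\delta)^2(1+y'\sqrt\delta).
\end{equation}
Partial summation gives $k\sum_\gamma(1+\delta_\gamma)^{-k/4}\ll v(z')$, and by symmetry this sum is also $\ll v(z)$. Therefore, for any $\ell\ge0$, the terms of (\ref{kernel}) with $d(\gamma z,z')\ge\ell$ contribute in absolute value
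\begin{equation}
\label{tail}
\ll v(z)^{1/2}v(z')^{1/2}\cosh(\ell/2)^{-k/2}.
\end{equation}
As $\cosh(\ell/2)^{-k/2}\le(1+\ell^2/4)^{-k/4}\ll(1+\ell\sqrt k)^{-B}$, this proves (a).

Next take $z'=z\in\FF$. By the Lipschitz summation formula, the terms with $\gamma\in\Gamma_\infty$ sum to $p(y)$, so $p(y)\ll v(z)$ by (\ref{tail}). Suppose that $\gamma\notin\Gamma_\infty$. If $y\ge2$, then $\im\gamma z\le1/y$, and we may take $\ell=2\log y$. If $y\le2$, then by discreteness we may take $\ell$ to be a constant multiple of the distance from $z$ to the nearest elliptic point. In both regions (\ref{tail}) has integral $O(1)$, which proves (b).

Finally, by (\ref{en}),
\[
\int_Y^\infty p(y)\frac{dy}{y^2}=\frac1{\Gamma(\kappa)}\int_0^\infty\Big\lfloor\frac t{4\pi Y}\Big\rfloor t^{\kappa-1}e^{-t}dt=\frac\kappa{4\pi Y}+O(1),
\]
which proves (c).

\end{document}
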